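# FACTORIZATION CONSTANTS OF COMPLETELY BOUNDED BILINEAR OPERATORS AND UNIFORM NON-INJECTIVITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $\mathcal N$ be a von Neumann algebra, $\mathcal M$ an infinite dimensional $C^*$-algebra and $\mathcal X$ an operator space. We find the best constant with which completely bounded bilinear operators $\mathcal X\times\mathcal M\to\mathcal N$ factor as sums of products of linear operators into $\mathcal N$. It is $1$ when $\mathcal N$ is injective. For every other $\mathcal N$ it equals the completely bounded distance from $\mathcal X$ to row Hilbert space. The proof rests on a uniform version of Connes' criterion: there is an absolute constant $\rho<1$ such that each non-injective II$_1$ factor contains unitaries $u,v$ with $\|1+u\otimes\bar u+v\otimes\bar v\|\le3\rho$. This also gives universal gaps for bilinear operators on $\mathbb C^2\times\mathbb C^2$ and in Haagerup's problem on $\ell^\infty_3$.

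## §1. Introduction

Many characterizations of injectivity say that some operation on completely bounded maps can be carried out without leaving the algebra. Haagerup [6] showed that a von Neumann algebra $\mathcal N$ is injective exactly when every completely bounded map $\ell^\infty\to\mathcal N$ is decomposable. He asked whether it suffices that $\|T\|_{dec}=\|T\|_{cb}$ for all $T\colon\ell^\infty_3\to\mathcal N$. Junge and Le Merdy [8] proved this when the hypothesis holds for all the algebras $\mathbb M_k(\mathcal N)$, and Okayasu [9] recently answered the question affirmatively. Pisier and Roydor [12] have given another characterization, by the growth of the constants for factoring $R_n\cap C_n$ through $\mathcal N$.

Our starting point is the bilinear theorem of Sinclair and Smith [16]. For an infinite dimensional von Neumann algebra $\mathcal M$, they proved that $\mathcal N$ is injective if and only if every completely bounded bilinear $\phi\colon\mathcal M\times\mathcal M\to\mathcal N$ has the form
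$$\phi(x,y)=\sum_{j\in\Lambda}\psi_j(x)\theta_j(y),\tag{1.1}$$
with $\psi_j,\theta_j$ mapping into $\mathcal N$. Let $\lambda(\mathcal X,\mathcal Y;\mathcal N)$ be the best constant in such factorizations on a pair of operator spaces, and let $d(\mathcal X)$ be the completely bounded distance from $\mathcal X$ to row Hilbert space. Our main result is that, for every operator space $\mathcal X$ and every infinite dimensional $C^*$-algebra $\mathcal M$,
$$\lambda(\mathcal X,\mathcal M;\mathcal N)=\begin{cases}1&\text{if $\mathcal N$ is injective,}\\ d(\mathcal X)&\text{otherwise.}\end{cases}\tag{1.2}$$
The first line is from [16], and the second is new. It identifies all the spaces $\mathcal X$ that detect injectivity, and it shows that all non-injective algebras fail by the same amount. For a $C^*$-algebra $\mathcal A$ we have $d(\mathcal A)=\sqrt{\dim\mathcal A}$, so $\mathcal X=\mathcal M$ recovers the earlier theorem, while $\mathcal X=\mathbb C^2$ gives the sharp threshold $\sqrt2$.

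The difficulty lies with II$_1$ factors. Connes' criterion supplies finitely many unitaries with a spectral gap, and our test operators need matrices over the algebra containing them, of a size depending on their number. A II$_1$ factor is a matrix algebra of any size over one of its corners, but the number of unitaries required might grow as the corner shrinks. We show that two unitaries always suffice, with an absolute gap. This also makes Okayasu's theorem uniform: there is an absolute $\kappa>0$ such that, for every non-injective $\mathcal N$ and every $n\ge3$, some non-zero $T\colon\ell^\infty_n\to\mathcal N$ satisfies $\|T\|_{dec}\ge n^\kappa\|T\|_{cb}$.

Section 2 fixes the notation and lists the results that we quote. Section 3 proves the uniform gap. It combines an energy increment, as in the regularity lemma of Frieze and Kannan [5], with the local quantization and maximality arguments of Popa's proof that injectivity implies hyperfiniteness [13]. A matrix algebra is then replaced by a quantum expander, in the spirit of [15]. Formula (1.2) is Theorem 4.2, the finite dimensional tests are in Section 5, and Section 6 collects the equivalences and states what remains open.

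## §2. Notations and definitions

Operator spaces are complete and non-zero, and we refer to [4] for their theory. We write $R_\Lambda(\mathcal N)$ and $C_\Lambda(\mathcal N)$ for the bounded rows and columns over $\mathcal N$ indexed by $\Lambda$, and $C_n$ for $n$-dimensional column space.

A *factorization* of $\phi\in CB^2(\mathcal X\times\mathcal Y,\mathcal N)$ is an identity $\phi(x,y)=\psi(x)\theta(y)$, where $\psi\colon\mathcal X\to R_\Lambda(\mathcal N)$ and $\theta\colon\mathcal Y\to C_\Lambda(\mathcal N)$ are bounded linear operators. This is (1.1) with weak convergence, and it includes the type B factorizations of [16]. It is of *type CB* if $\psi$ and $\theta$ are completely bounded. The quantities $\|\Psi\|_{cb}$ and $\|\Theta\|_{cb}$ of [16] are $\|\psi\|_{cb}^2$ and $\|\theta\|_{cb}^2$.

We define $\lambda(\mathcal X,\mathcal Y;\mathcal N)\in[1,\infty]$ to be the infimum of those $K$ for which every $\phi$ has a type CB factorization with
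$$\|\psi\|_{cb}\|\theta\|_{cb}\le K\|\phi\|_{cb}.$$
By [16, Theorem 4.4] it equals $1$ when $\mathcal N$ is injective. We define $d(\mathcal X)\in[1,\infty]$ to be the infimum of $\|a\|_{cb}\|a^{-1}\|_{cb}$ over complete isomorphisms $a$ of $\mathcal X$ onto row Hilbert spaces.

**Proposition 2.1.** *(i) $\lambda(\mathcal X,\mathcal Y;\mathcal N)<\infty$ if and only if every $\phi\in CB^2(\mathcal X\times\mathcal Y,\mathcal N)$ has a type CB factorization.*

*(ii) $\lambda(\mathcal X,\mathcal Y;\mathcal N)\le d(\mathcal X)$.*

**Proof.** (i) Suppose that $\phi_n=\psi_n\theta_n$ with $\|\psi_n\|_{cb}^2=\|\theta_n\|_{cb}^2=t_n$ and $\sum t_n<\infty$. Juxtaposing the rows and the columns factors $\sum\phi_n$, with product of norms at most $\sum t_n$. The operators with a type CB factorization thus form a Banach space under the norm $\inf\|\psi\|_{cb}\|\theta\|_{cb}$, which dominates $\|\phi\|_{cb}$. Now apply the open mapping theorem.

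(ii) Let $a$ be a complete isomorphism onto a row Hilbert space with orthonormal basis $(e_j)$. Put
$$\psi_j(x)=\langle a(x),e_j\rangle1,\qquad\theta_j(y)=\phi(a^{-1}e_j,y).$$
Then $\phi=\psi\theta$ and $\|\psi\|_{cb}=\|a\|_{cb}$. A column of finitely many distinct $e_j$ has norm one, so $\|\theta\|_{cb}\le\|a^{-1}\|_{cb}\|\phi\|_{cb}$. ∎

The next statement is a standard form of duality for the Haagerup tensor product.

**Proposition 2.2.** *Suppose that*
$$\Big|\sum_{i=1}^n\beta_i(x_i)\Big|\le K\Big\|\sum_{i=1}^nx_ix_i^*\Big\|^{1/2}\tag{2.1}$$
*for all $n$, all $x_1,\dots,x_n\in\mathcal X$ and all complete contractions $\beta=(\beta_i)\colon\mathcal X\to C_n$. Then $d(\mathcal X)\le K$.*

**Proof.** Since $CB(\mathcal X,C_n)=\mathbb M_{n,1}(\mathcal X^*)$, the evaluation pairing has norm at most $K$ on $\mathcal X\otimes_h\mathcal X^*$. By the representation theorem [1, 10], $f(x)=a(x)b(f)$ for $x\in\mathcal X$ and $f\in\mathcal X^*$. Here $a\colon\mathcal X\to B(H,\mathbb C)$ and $b\colon\mathcal X^*\to B(\mathbb C,H)$ satisfy $\|a\|_{cb}\|b\|_{cb}\le K$.

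For $x\in\mathbb M_r(\mathcal X)$ and $f\in\mathbb M_s(\mathcal X^*)$, the matrix pairing of $x$ with $f$ is $(a_r(x)\otimes1_s)(1_r\otimes b_s(f))$. Taking the supremum over contractive $f$ gives $\|x\|\le\|b\|_{cb}\|a_r(x)\|$. So $a$ is a complete isomorphism onto a closed subspace of a row Hilbert space, with distortion at most $K$. ∎

For $x_j\in B(H)$, the operator $\sum x_j\otimes\bar x_j$ acts on the Hilbert–Schmidt class by $\xi\mapsto\sum x_j\xi x_j^*$. Its norm is the minimal tensor norm, so it is the same in every faithful representation.

In a II$_1$ factor, $\tau$ is the normalized trace and $\|\cdot\|_2$ is its norm. If $A$ is a finite dimensional $*$-subalgebra, unital or not, $E_A$ is the orthogonal projection onto $A$. We shall use four known results.

**(A)** [6, Lemma 2.4] For finite families of operators,
$$\Big\|\sum a_j\otimes b_j\Big\|\le\Big\|\sum a_j\otimes\bar a_j\Big\|^{1/2}\Big\|\sum b_j\otimes\bar b_j\Big\|^{1/2}.$$

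**(B)** [2, Theorem 5.1], [6, Lemma 2.2] A non-injective II$_1$ factor contains unitaries $u_1,\dots,u_m$ with $\|\sum u_j\otimes\bar u_j\|<m$. Passing to all products of a fixed large length, we may replace the bound by $\varepsilon m$ for any given $\varepsilon>0$.

**(C)** [14, Appendix A.1] Given a finite subset $F$ of a II$_1$ factor and $\varepsilon>0$, there is a finite partition of unity into projections $q_r$ such that
$$\sum_{y\in F}\Big\|\sum_rq_ryq_r-\tau(y)1\Big\|_2^2<\varepsilon^2.$$
This persists under refinement. Hence there are non-zero projections $q$ of arbitrarily small trace with $\|qyq-\tau(y)q\|_2\le\varepsilon\|q\|_2$ for all $y\in F$.

**(D)** [7, 11] There are absolute constants $d_0,k_0$ such that, for $k\ge k_0$, some unitaries $U_1,\dots,U_{d_0}\in\mathbb M_k$ satisfy
$$\Big\|\frac1{d_0}\sum U_j\xi U_j^*\Big\|_{HS}\le\frac12\|\xi\|_{HS}\qquad\text{whenever }\operatorname{Tr}\xi=0.$$

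## §3. Uniform non-injectivity

The goal of this section is Theorem 3.5 and its extension, Proposition 3.6, to all von Neumann algebras. The first lemma isolates one unitary from the unboundedly many given by (B).

**Lemma 3.1.** *Let $P$ be a non-injective II$_1$ factor and let $\varepsilon>0$. There are a unital subalgebra $B\cong\mathbb M_k$, with $k\ge k_0$, and a unitary $u\in P$ such that $\|E_A(u)\|_2^2\le2\varepsilon$ for every finite dimensional $*$-subalgebra $A\supseteq B$.*

**Proof.** Choose unitaries with $\|\sum_{j=1}^mu_j\otimes\bar u_j\|\le\varepsilon m$, and set
$$h=\sup_A\sum_{j=1}^m\|E_A(u_j)\|_2^2,$$
where $A$ ranges over the finite dimensional unital $*$-subalgebras. Each such $A$ is approximately contained, in $\|\cdot\|_2$, in a unital copy of $\mathbb M_k$ with $k$ large: shrink its minimal projections to have traces in $k^{-1}\mathbb Z$, and subdivide. So there is a unital $B\cong\mathbb M_k$, with $k\ge k_0$, for which the sum exceeds $h-\varepsilon$.

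Let $e$ be the projection of $L^2(P)$ onto $B$. It has rank $k^2$, and $eu_je$ is left multiplication by $E_B(u_j)$. Therefore
$$k^2\sum_j\|E_B(u_j)\|_2^2=\sum_j\operatorname{Tr}(u_jeu_j^*e)\le\varepsilon mk^2.$$
Thus one of the unitaries, say $u$, has $\|E_B(u)\|_2^2\le\varepsilon$. If $A\supseteq B$, the increments $\|E_A(u_j)\|_2^2-\|E_B(u_j)\|_2^2$ are non-negative and have sum less than $\varepsilon$. The conclusion follows. ∎

The next lemma turns a finite rank projection into a matrix subalgebra, following [13].

**Lemma 3.2.** *Let $Q$ be a II$_1$ factor acting on $L^2(Q)$, let $(x_\alpha)$ be a finite family in $Q$, and let $p\in Q$ be a projection. Suppose that $c>0$ and that a finite rank projection $e\le p$ satisfies*
$$\sum_\alpha\|ex_\alpha e\|_{HS}^2>c\operatorname{Tr}e.$$
*Then $pQp$ contains a full matrix algebra $D$, with unit $1_D\ne0$, such that*
$$\sum_\alpha\|E_D(x_\alpha)\|_2^2>c\,\tau(1_D).\tag{3.1}$$

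**Proof.** After a small perturbation, the range of $e$ has an orthonormal basis $v_1,\dots,v_m\in pQ$. Given $\varepsilon>0$, apply (C) to the elements $v_l^*v_j$ and $v_l^*x_\alpha v_j$, choosing $q$ with $m\tau(q)\le\tau(p)$.

For the trace $\operatorname{Tr}\otimes\tau$, the row $V=(v_1q,\dots,v_mq)$ satisfies
$$\|V^*V-1\otimes q\|_2\le m\varepsilon\|q\|_2.$$
Since $m\tau(q)\le\tau(p)$, the partial isometry in the polar decomposition of $V$ extends to a row $W=(w_1,\dots,w_m)$ with $W^*W=1\otimes q$ and $WW^*\le p$. Then
$$\|V-W\|_2=\big\||V|-1\otimes q\big\|_2\le m\varepsilon\|q\|_2.$$
This estimate and the choice of $q$ give
$$\tau(w_l^*x_\alpha w_j)=\tau(q)\big(\tau(v_l^*x_\alpha v_j)+O(\varepsilon)\big),$$
where the implied constant depends only on $m$ and $\|x_\alpha\|$.

The elements $w_lw_j^*$ are matrix units for an algebra $D\subseteq pQp$ with $\tau(1_D)=m\tau(q)$. They are orthogonal in $L^2(Q)$, with squared norm $\tau(q)$. Hence
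$$\frac{\|E_D(x_\alpha)\|_2^2}{\tau(1_D)}=\frac1m\sum_{j,l}\frac{|\tau(w_l^*x_\alpha w_j)|^2}{\tau(q)^2}=\frac{\|ex_\alpha e\|_{HS}^2}{\operatorname{Tr}e}+O(\varepsilon).$$
Take $\varepsilon$ sufficiently small. ∎

**Lemma 3.3.** *Let $Q$ be a II$_1$ factor acting on $L^2(Q)$, and let $(x_\alpha)$ be a finite family in $Q$ with $\sum x_\alpha^*x_\alpha=\sum x_\alpha x_\alpha^*=1$. Suppose that $\sum\|E_A(x_\alpha)\|_2^2\le\delta$ for every finite dimensional unital $*$-subalgebra $A$. Then there is a projection $p\in Q$, with $\tau(1-p)\le10\delta$, such that*
$$\Big|\sum_\alpha\operatorname{Tr}(x_\alpha\eta x_\alpha^*\eta)\Big|\le5^{-1/2}\|\eta\|_{HS}^2\tag{3.2}$$
*for every self-adjoint Hilbert–Schmidt operator $\eta=p\eta p$.*

**Proof.** Put $c=1/10$. Choose a maximal family of matrix algebras $D_\iota$ that satisfy (3.1) and have orthogonal units, and let $p=1-\sum1_{D_\iota}$. Applying the hypothesis to the unital algebra generated by finitely many of them shows that $c\,\tau(1-p)\le\delta$. By maximality and Lemma 3.2,
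$$\sum_\alpha\|ex_\alpha e\|_{HS}^2\le c\operatorname{Tr}e\tag{3.3}$$
for all finite rank projections $e\le p$.

We pass to $\eta$ by Connes' device of spectral projections [2]. Let $\eta_a$ be the non-zero eigenvalues of $\eta$, with orthonormal eigenvectors $f_a$, and put
$$m_{ab}=\sum_\alpha|\langle x_\alpha f_b,f_a\rangle|^2.$$
The row and column sums of $(m_{ab})$ are at most one, so
$$\sum m_{ab}\max(\eta_a^2,\eta_b^2)\le2\|\eta\|_{HS}^2.$$
Integrating (3.3) for $e=\chi_{(t,\infty)}(\eta^2)$ over $t>0$ gives
$$\sum m_{ab}\min(\eta_a^2,\eta_b^2)\le c\|\eta\|_{HS}^2.$$
The left side of (3.2) is $|\sum m_{ab}\eta_a\eta_b|$. By the Cauchy–Schwarz inequality, it is at most $\sqrt{2c}\,\|\eta\|_{HS}^2$. ∎

**Proposition 3.4.** *Every non-injective II$_1$ factor $P$ contains $d_0+2$ unitaries $g_a$ such that, in any representation and for every Hilbert–Schmidt operator $\xi$,*
$$\sum_a\|g_a\xi g_a^*-\xi\|_{HS}^2\ge10^{-8}\|\xi\|_{HS}^2.\tag{3.4}$$

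**Proof.** Take $B$ and $u$ from Lemma 3.1 with $\varepsilon=1/8000$. Write $P=\mathbb M_k\otimes Q$, where $B=\mathbb M_k\otimes1$, and write $u=\sum e_{ij}\otimes u_{ij}$. The family $x_{ij}=k^{-1/2}u_{ij}$ satisfies the hypotheses of Lemma 3.3 with $\delta=1/4000$, because
$$\sum\|E_A(x_{ij})\|_2^2=\|E_{\mathbb M_k\otimes A}(u)\|_2^2.$$
Let $p\in Q$ be the resulting projection, so that $\tau(1-p)\le1/400$. Choose a unitary $w\in Q$ for which the projections
$$r_l=w^l(1-p)w^{-l},\qquad0\le l<400,$$
are orthogonal. We identify $Q$ with $1\otimes Q$. Our unitaries are $u$, $w$ and the $U_j\in B$ given by (D).

Inequality (3.4) is an operator inequality in $P\otimes_{\min}\bar P$, so it suffices to prove it on $\mathbb C^k\otimes L^2(Q)$. Both sides split over the real and imaginary parts of $\xi$, so we may take $\xi$ self-adjoint and of norm one. All norms in the rest of the proof are Hilbert–Schmidt norms.

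Suppose that (3.4) fails. Then each of our unitaries moves $\xi$ by at most $\gamma=10^{-4}$. Let $\xi_0$ be the orthogonal projection of $\xi$ onto the operators of the form $1\otimes\eta$. By (D), $\|\xi-\xi_0\|\le2\gamma$.

Some $l<400$ has $\|r_l\xi\|\le1/20$, and so
$$\|(1-p)\xi\|=\|r_lw^l\xi w^{-l}\|\le\tfrac1{20}+400\gamma=0.09.$$
Put $\xi_1=p\xi_0p$. Then $\|\xi_1\|\le1$ and $\|\xi-\xi_1\|\le0.18+2\gamma<0.2$. It follows that
$$\langle u\xi_1u^*,\xi_1\rangle\ge\langle u\xi u^*,\xi\rangle-0.4\ge0.6-\gamma>\tfrac12.$$
On the other hand, $\xi_1=1\otimes\eta$ with $\eta=p\eta p$ self-adjoint. By (3.2),
$$\langle u\xi_1u^*,\xi_1\rangle=k\sum_{i,j}\operatorname{Tr}(x_{ij}\eta x_{ij}^*\eta)\le5^{-1/2}\|\xi_1\|^2<\tfrac12.$$
This is a contradiction. ∎

The reduction to two unitaries uses a familiar device from the generator problem, which also appears in [9].

**Theorem 3.5.** *There is an absolute constant $\rho\in(0,1)$ such that every non-injective II$_1$ factor $P$ contains unitaries $u,v$ with*
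$$\|1\otimes1+u\otimes\bar u+v\otimes\bar v\|\le3\rho.\tag{3.5}$$

**Proof.** Let $n=d_0+2$ and write $P=\mathbb M_n\otimes Q$. Then $Q$ is not injective, so it contains unitaries $g_0,\dots,g_{n-1}$ satisfying (3.4). Write $g_a=\exp(ih_a)$ with $0\le h_a\le2\pi$. Let $v\in\mathbb M_n\otimes1$ be the cyclic shift, and put
$$u=\sum_{a=0}^{n-1}e_{aa}\otimes\exp\Big(\frac{i(h_a+4\pi a)}{4n}\Big).$$
The diagonal entries of $u$ have spectra in disjoint closed arcs depending only on $n$. Fix a smooth function $F_a$ on the circle that equals $z^{4n}$ on the $a$-th arc and vanishes on the others. Then $F_a(u)=e_{aa}\otimes g_a$, so
$$1\otimes g_a=\sum_{l=0}^{n-1}v^lF_a(u)v^{-l}.$$

For Hilbert–Schmidt $\xi$ we have
$$\|[F_a(u),\xi]\|_{HS}\le\sum_j|j\hat F_a(j)|\,\|[u,\xi]\|_{HS}.$$
Thus $\|[1\otimes g_a,\xi]\|_{HS}$ is at most an absolute multiple of $\|[u,\xi]\|_{HS}+\|[v,\xi]\|_{HS}$. By (3.4), there is an absolute $\gamma_1>0$ with
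$$\|u\xi u^*-\xi\|_{HS}^2+\|v\xi v^*-\xi\|_{HS}^2\ge\gamma_1\|\xi\|_{HS}^2.$$
The Hilbert space identity
$$\|\xi_1+\xi_2+\xi_3\|^2=3\sum_i\|\xi_i\|^2-\sum_{i<j}\|\xi_i-\xi_j\|^2$$
now bounds the left side of (3.5) by $(9-\gamma_1)^{1/2}$. ∎

The passage from general algebras to finite ones is modelled on [6].

**Proposition 3.6.** *Let $\mathcal N$ be a non-injective von Neumann algebra and let $k\ge1$. There are a von Neumann subalgebra $\mathbb M_k\otimes Q\subseteq\mathcal N$, whose unit $p$ may differ from $1$, and a state $\omega$ on $\mathcal N$, such that $Q$ contains unitaries $u,v$ satisfying (3.5) and*
$$\omega(p)=1,\qquad\omega(ax)=\omega(xa)\quad(a\in\mathbb M_k\otimes Q,\ x\in\mathcal N).\tag{3.6}$$

**Proof.** We first find a non-injective semifinite subalgebra $S$ and a completely positive $S$-bimodule projection $E\colon\mathcal N\to S$. If the finite summand of $\mathcal N$ is not injective, take it to be $S$.

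Otherwise the properly infinite summand $\mathcal N_\infty\cong\mathcal N_\infty\overline\otimes B(L^2(\mathbb R))$ is not injective. Let $S$ be its crossed product by a modular group. By [17, Chapters X and XII], $S$ is semifinite and is the fixed point algebra of an action of $\mathbb R$ on $\mathcal N_\infty\overline\otimes B(L^2(\mathbb R))$. Also $\mathcal N_\infty$ is isomorphic to the fixed point algebra of the dual action on $S$. An invariant mean gives conditional expectations onto both fixed point algebras. The first provides $E$, and the second shows that $S$ is not injective.

Fix a faithful normal semifinite trace $\operatorname{tr}$ on $S$. Injectivity passes to increasing unions of corners and of subalgebras ([2, §6], [3, §5]). So some corner of $S$ of finite trace contains a finitely generated non-injective von Neumann subalgebra. The type II$_1$ summand of this subalgebra has the form $\mathbb M_k\otimes Q_0$, where $Q_0$ is non-injective and has separable predual.

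Write $Q_0=\int^\oplus Q_t\,d\mu(t)$ as a direct integral of II$_1$ factors. By [2, Proposition 6.5], the non-injective fibres do not form a null set. The triples $(t,u,v)$, with $u,v$ unitaries in $Q_t$ satisfying (3.5), form a Borel set, since the norm is strongly lower semicontinuous. By Theorem 3.5 and measurable selection, there are measurable fields $u_t,v_t$ satisfying (3.5) on a set of positive measure.

Let $Q$ be the corresponding summand of $Q_0$, and let $u,v$ be the integrals of these fields. By (A),
$$\|1+u_t\otimes\bar u_s+v_t\otimes\bar v_s\|\le3\rho$$
for all $s,t$ in that set, so $u,v$ satisfy (3.5). Finally, put $\omega(x)=\operatorname{tr}(pE(x)p)/\operatorname{tr}(p)$. ∎

Let $u_1,\dots,u_m$ be the $m=3^s$ products of length $s$ formed from $1_Q,u,v$. Then $\|\sum u_j\otimes\bar u_j\|\le\rho^sm$, so (A) gives
$$\Big\|\sum_{j=1}^mc_j\otimes u_j\Big\|\le\rho^{s/2}m\qquad\text{for all contractions }c_j.\tag{3.7}$$
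Here $m$ does not depend on $k$, and this allows us to choose $k$ after $m$.

## §4. Factorization for non-injective ranges

We first construct the coefficients of the test operators.

**Lemma 4.1.** *Let $\mathcal N$ be non-injective, let $n\ge1$ and let $\varepsilon>0$. There are $k$, $p$, $Q$ and $\omega$ as in Proposition 3.6, a finite set $J$, a projection $q\in\mathbb M_k\otimes Q$ with $\omega(q)=1/k$, and elements $z_{ij}=z_{ij}q\in\mathbb M_k\otimes Q$, for $1\le i\le n$ and $j\in J$, such that*
$$\sum_{j}z_{ij}z_{i'j}^*=\delta_{ii'}p\tag{4.1}$$
*and*
$$\Big\|\sum_{i,j}a_ib_j\otimes z_{ij}\Big\|^2\le k(1+\varepsilon)\tag{4.2}$$
*for all square matrices $a_i,b_j$ of one size with $\sum a_i^*a_i\le1$ and $\|b_j\|\le1$.*

**Proof.** Choose $s$ with $n^3\rho^{s/2}\le\varepsilon$, and put
$$m=3^s,\qquad\Omega=\{1,\dots,m\}^{2n},\qquad k=|\Omega|.$$
Apply Proposition 3.6 with this $k$, and let $u_1,\dots,u_m\in Q$ satisfy (3.7). Index the matrix units of $\mathbb M_k$ by $\Omega$, fix $o\in\Omega$, and put $q=e_{oo}\otimes1$. By (3.6), $\omega(q)=1/k$.

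Let $J=\{1,\dots,n\}\times\Omega$, let $\zeta$ be a primitive $n$-th root of unity, and define
$$z_{i,(l,t)}=n^{-1/2}\zeta^{il}\,e_{to}\otimes u_{t_i}u_{t_{n+l}}.$$
The left side of (4.1) is
$$\frac1n\sum_l\zeta^{(i-i')l}\sum_te_{tt}\otimes u_{t_i}u_{t_{i'}}^*=\delta_{ii'}p.$$

Let $T$ be the operator in (4.2). Then
$$T^*T=\frac1n\sum_{i,l,i',l'}\zeta^{il-i'l'}\sum_{t\in\Omega}b_{l',t}^*a_{i'}^*a_ib_{l,t}\otimes e_{oo}\otimes u_{t_{n+l'}}^*u_{t_{i'}}^*u_{t_i}u_{t_{n+l}}.$$
The terms with $(i,l)=(i',l')$ have a sum of norm at most $k$, since $\sum a_i^*a_i\le1$.

Now fix $(i,l)\ne(i',l')$. If $i\ne i'$, the coordinate $t_i$ occurs exactly once in the product of unitaries. If $i=i'$, the middle factors cancel and $t_{n+l}$ occurs exactly once. Sum over that coordinate first, keeping the others fixed. By (3.7), the sum over $t$ has norm at most $\rho^{s/2}k$. There are fewer than $n^4$ such pairs, so $\|T\|^2\le k(1+n^3\rho^{s/2})$. ∎

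We need only the following property of the second variable:
$$\text{for every $m$ there are unit vectors $y_1,\dots,y_m\in\mathcal Y$ with }\Big\|\sum y_j^*y_j\Big\|=1.\tag{4.3}$$
It holds in an infinite dimensional $C^*$-algebra, where the $y_j$ can be taken positive and pairwise orthogonal. It also holds in infinite dimensional row Hilbert space.

**Theorem 4.2.** *Let $\mathcal N$ be a non-injective von Neumann algebra, let $\mathcal X$ be any operator space, and let $\mathcal Y$ be an operator space satisfying (4.3). Then*
$$\lambda(\mathcal X,\mathcal Y;\mathcal N)=d(\mathcal X).$$
*In particular, every $\phi\in CB^2(\mathcal X\times\mathcal Y,\mathcal N)$ has a type CB factorization if and only if $\mathcal X$ is completely isomorphic to a row Hilbert space.*

**Proof.** By Propositions 2.1 and 2.2, it suffices to prove (2.1) for each $K>\lambda(\mathcal X,\mathcal Y;\mathcal N)$. Fix $x_1,\dots,x_n\in\mathcal X$, a complete contraction $\beta\colon\mathcal X\to C_n$ and $\varepsilon>0$, and take the data of Lemma 4.1.

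Choose $(y_j)_{j\in J}$ as in (4.3), and norm one functionals $g_j$ with $g_j(y_j)=1$. Applying $g_j$ to the column $(y_l)$ gives $\sum_l|g_j(y_l)|^2\le1$. Hence $g_j(y_l)=\delta_{jl}$. Define
$$\phi(x,y)=\sum_{i,j}\beta_i(x)g_j(y)z_{ij}.$$
At contractive matrices over $\mathcal X$ and $\mathcal Y$, an amplification of $\phi$ has the form in (4.2). So $\|\phi\|_{cb}^2\le k(1+\varepsilon)$, and there is a factorization $\phi=\psi\theta$ with
$$\|\psi\|_{cb}\|\theta\|_{cb}\le K\sqrt{k(1+\varepsilon)}.\tag{4.4}$$

Consider the rows $c_j=\sum_iz_{ij}^*\psi(x_i)$. Using $\phi=\phi q$, (3.6) and (4.1), we obtain
$$\sum_j\omega\big(c_j\theta(y_j)q\big)=\sum_{i,i',j}\beta_{i'}(x_i)\,\omega(z_{ij}^*z_{i'j})=\sum_i\beta_i(x_i)$$
and
$$\sum_j\omega(c_jc_j^*)=\sum_{i,i',j}\omega\big(\psi(x_i)\psi(x_{i'})^*z_{i'j}z_{ij}^*\big)=\sum_i\omega\big(\psi(x_i)\psi(x_i)^*\big).$$
The form $(\xi,\eta)\mapsto\omega(\eta^*\xi)$ on $C_\Lambda(\mathcal N)$ is positive, whether or not $\omega$ is normal. The Cauchy–Schwarz inequality and $\omega(q)=1/k$ therefore give
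$$\Big|\sum_i\beta_i(x_i)\Big|^2\le\frac1k\Big\|\sum_i\psi(x_i)\psi(x_i)^*\Big\|\,\Big\|\sum_j\theta(y_j)^*\theta(y_j)\Big\|.\tag{4.5}$$
By (4.3) and (4.4), the right side is at most $K^2(1+\varepsilon)\|\sum x_ix_i^*\|$. Letting $\varepsilon\to0$ proves (2.1). ∎

**Corollary 4.3.** *Let $\mathcal A$ and $\mathcal M$ be $C^*$-algebras, with $\mathcal M$ infinite dimensional, and let $\mathcal N$ be non-injective. Then*
$$\lambda(\mathcal A,\mathcal M;\mathcal N)=\sqrt{\dim\mathcal A}.$$

**Proof.** An infinite dimensional $C^*$-algebra is not reflexive, so it has $d(\mathcal A)=\infty$.

Suppose that $\dim\mathcal A=n<\infty$. Let $\sigma$ be the trace giving each summand $\mathbb M_r$ the weight $r^2/n$. The normalized matrix units form an orthonormal basis $(b_i)$ of $L^2(\mathcal A,\sigma)$ with
$$\sum b_i^*b_i=\sum b_ib_i^*=n1.$$
The map $x\mapsto(\sigma(b_i^*x))_i$ is completely contractive into both row and column space. As a map into row space, its inverse has completely bounded norm $\|\sum b_i^*b_i\|^{1/2}=\sqrt n$. Thus $d(\mathcal A)\le\sqrt n$.

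Conversely, the proof of Theorem 4.2 gives (2.1) for every $K>\lambda(\mathcal A,\mathcal M;\mathcal N)$. Taking $x_i=b_i$ and $\beta_i=\sigma(b_i^*\,\cdot\,)$ yields $n\le K\sqrt n$. ∎

**Remark 4.4.** (i) Taking adjoints interchanges the variables. For non-injective $\mathcal N$ and $\mathcal M$ as above, $\lambda(\mathcal M,\mathcal Y;\mathcal N)$ is therefore the completely bounded distance from $\mathcal Y$ to column Hilbert space.

(ii) Suppose that the $x_i$, and also the $y_j$, are pairwise orthogonal positive elements of norm one in $C^*$-algebras. Averaging over signs bounds the two norms in (4.5) by $\|\psi\|^2$ and $\|\theta\|^2$. So the constant $\sqrt n$ for $\ell^\infty_n\times\mathcal M$ cannot be lowered even by allowing factorizations that are merely bounded, and measuring them by $\|\psi\|\,\|\theta\|$. This is a sharp form of the type B result [16, Theorem 5.4].

## §5. Finite dimensional tests

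We now apply Theorem 3.5 to domains of fixed finite dimension. Recall from [6] that $\|T\|_{dec}$ is the infimum of $\max(\|S_1\|,\|S_2\|)$ over completely positive maps of the form
$$x\mapsto\begin{pmatrix}S_1(x)&T(x)\\T(x^*)^*&S_2(x)\end{pmatrix}\in\mathbb M_2(\mathcal N).\tag{5.1}$$
Put $\kappa=\frac14\log_3(1/\rho)>0$, and let $(e_j)$ be the standard basis of $\ell^\infty_n$.

**Theorem 5.1.** *If $\mathcal N$ is not injective and $n\ge3$, there is a non-zero map $T\colon\ell^\infty_n\to\mathcal N$ with*
$$\|T\|_{dec}\ge n^\kappa\|T\|_{cb}.$$

**Proof.** Let $s=\lfloor\log_3n\rfloor$ and $m=3^s$, so that $m\le n\le m^2$. Apply Proposition 3.6 with $k=1$, and take $u_1,\dots,u_m$ as in (3.7). Define $T(e_j)=u_j$ for $j\le m$, and $T(e_j)=0$ otherwise. Then
$$\|T\|_{cb}\le\rho^{s/2}m\le n^{-\kappa}m.$$

Suppose that (5.1) is completely positive. Evaluate it at $e_j$, for $j\le m$, and multiply on the left by the row $(p,-u_j)$ and on the right by its adjoint. This gives
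$$pS_1(e_j)p+u_jS_2(e_j)u_j^*\ge2p.$$
Applying $\omega$ and summing over $j$, we find that $\|S_1\|+\|S_2\|\ge2m$. Hence $\|T\|_{dec}\ge m$. ∎

The restriction on $n$ is necessary, since the two norms always agree on $\ell^\infty_2$ [6, Proposition 3.4]. For bilinear operators, two dimensions in each variable are enough.

**Theorem 5.2.** *If $\mathcal N$ is not injective, there is a non-zero bilinear $\phi\colon\ell^\infty_2\times\ell^\infty_2\to\mathcal N$ such that every factorization $\phi=\psi\theta$ satisfies*
$$\|\psi\|\,\|\theta\|\ge\rho^{-1/2}\|\phi\|_{cb}.$$

**Proof.** Apply Proposition 3.6 with $k=1$, and define
$$\big(\phi(e_i,e_j)\big)_{i,j}=\begin{pmatrix}p&u\\v&0\end{pmatrix}.$$
By (3.7) with $s=1$, we have $\|\phi\|_{cb}\le3\rho^{1/2}$. Given a factorization, put
$$\eta=p\psi(e_1)+v^*\psi(e_2),\qquad\xi=\theta(e_1)p+\theta(e_2)u^*.$$
Then $\eta\xi=3p$.

Suppose first that $u^*=\sum z_rq_r$, where $|z_r|=1$ and the projections $q_r\in Q$ form a finite partition of $p$. Then $\xi=\sum_r\theta(e_1+z_re_2)q_r$. The cross terms in $\omega(\xi^*\xi)$ vanish by (3.6), so $\omega(\xi^*\xi)\le\|\theta\|^2$. Every unitary of $Q$ is a norm limit of such sums, so this inequality holds in general.

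In the same way, $\omega(\eta\eta^*)\le\|\psi\|^2$. By the Cauchy–Schwarz inequality, $3=\omega(\eta\xi)\le\|\psi\|\,\|\theta\|$. ∎

## §6. Summary of results

The preceding sections give the following extension of [16, Theorem 6.1]. The constants $\rho$ and $\kappa$ do not depend on any of the spaces involved.

**Theorem 6.1.** *Let $\mathcal N$ be a von Neumann algebra and let $\mathcal M$ be an infinite dimensional $C^*$-algebra. Let $\mathcal X$ be an operator space that is not completely isomorphic to a row Hilbert space. The following are equivalent:*

*(i) $\mathcal N$ is injective;*

*(ii) every $\phi\in CB^2(\mathcal X\times\mathcal M,\mathcal N)$ has a type CB factorization;*

*(iii) $\lambda(\mathcal E,\mathcal M;\mathcal N)<d(\mathcal E)$ for some operator space $\mathcal E$;*

*(iv) $\lambda(\ell^\infty_2,\mathcal M;\mathcal N)<\sqrt2$;*

*(v) $\lambda(\ell^\infty_2,\ell^\infty_2;\mathcal N)<\rho^{-1/2}$;*

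*(vi) there are $n\ge3$ and $K<n^\kappa$ such that $\|T\|_{dec}\le K\|T\|_{cb}$ for all $T\colon\ell^\infty_n\to\mathcal N$.*

**Proof.** If $\mathcal N$ is injective, all the factorization constants equal $1$ by [16, Theorem 4.4], and the decomposable and completely bounded norms agree by [6]. So (i) implies the other conditions.

Suppose that $\mathcal N$ is not injective. Then (ii) and (iii) fail by Theorem 4.2, and (iv) fails by Corollary 4.3. Conditions (v) and (vi) fail by Theorems 5.2 and 5.1 respectively. ∎

**Remark 6.2.** The hypothesis on $\mathcal X$ is necessary, and the thresholds in (iii) and (iv) are exact. The constants $\rho$ and $\kappa$ produced by our proof are not optimal.

For free group factors, Haagerup [6] found maps on $\ell^\infty_n$ with $\|T\|_{dec}/\|T\|_{cb}=n/(2\sqrt{n-1})$. We have not proved that every non-injective algebra attains this ratio. Nor have we determined $\lambda(\mathcal X,\mathcal Y;\mathcal N)$ for general pairs in which $\mathcal Y$ fails (4.3) and $\mathcal X$ fails its adjoint version.

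## References

1. E. Christensen and A.M. Sinclair, Representations of completely bounded multilinear operators, J. Funct. Anal., 72 (1987), 151–181.
2. A. Connes, Classification of injective factors, Ann. Math., 104 (1976), 73–115.
3. E.G. Effros and E.C. Lance, Tensor products of operator algebras, Adv. in Math., 25 (1977), 1–34.
4. E.G. Effros and Z.J. Ruan, Operator spaces, Oxford Univ. Press, 2000.
5. A. Frieze and R. Kannan, Quick approximation to matrices and applications, Combinatorica, 19 (1999), 175–220.
6. U. Haagerup, Injectivity and decomposition of completely bounded maps, Lecture Notes in Math., 1132, Springer-Verlag, 1985, pp. 170–222.
7. M.B. Hastings, Random unitaries give quantum expanders, Phys. Rev. A, 76 (2007), 032315.
8. M. Junge and C. Le Merdy, Factorization through matrix spaces for finite rank operators between $C^*$-algebras, Duke Math. J., 100 (1999), 299–319.
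9. R. Okayasu, A solution to Haagerup's problem on decomposable maps, preprint, 2026, arXiv:2610.41746.
10. V.I. Paulsen and R.R. Smith, Multilinear maps and tensor norms on operator systems, J. Funct. Anal., 73 (1987), 258–276.
11. G. Pisier, Quantum expanders and geometry of operator spaces, J. Eur. Math. Soc., 16 (2014), 1183–1219.
12. G. Pisier and J. Roydor, Operator space theory from the maximal viewpoint, preprint, 2026, arXiv:2610.21929.
13. S. Popa, A short proof of "injectivity implies hyperfiniteness" for finite von Neumann algebras, J. Operator Theory, 16 (1986), 261–272.
14. S. Popa, Classification of amenable subfactors of type II, Acta Math., 172 (1994), 163–255.
15. O. Reingold, S. Vadhan and A. Wigderson, Entropy waves, the zig-zag graph product, and new constant-degree expanders, Ann. Math., 155 (2002), 157–187.
16. A.M. Sinclair and R.R. Smith, Factorization of completely bounded bilinear operators and injectivity, 1998, arXiv:math/9804026.
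17. M. Takesaki, Theory of operator algebras II, Springer-Verlag, Berlin, 2003.
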